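\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\link}{Link}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Ar}{A^{\mathrm r}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

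\begin{document}
\title[Magnetic links of arbitrary flux]{Smooth magnetic links of arbitrary flux and the spectral flow of an arbitrary knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Dirac operators on $\S^3$ whose magnetic field is confined to thin tubes around a link. Portmann, Sok and Solovej proved that they converge in the norm-resolvent sense to a singular Dirac operator when every flux is less than one quantum. We determine the limit for all fluxes, together with the exact order of convergence. Each whole quantum adds one copy of an explicit operator on the knot that carries it. We then compute the contribution of these quanta to the spectral flow in terms of writhes and linking numbers. This proves the conjecture of Sok and Solovej that the spectral flow of a magnetic knot does not depend on the knot type, and yields zero modes for smooth compactly supported fields on $\R^3$.
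\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the series \cite{PSS1,PSS2,PSS3}, Portmann, Sok and Solovej studied the Dirac operator of a magnetic field carried by an oriented link $\gamma=\cup_{k=1}^K\gamma_k\subset\S^3$, with flux $2\pi\alpha_k$ along $\gamma_k$. This singular operator sees the fluxes only modulo $2\pi$. The main theorem of \cite{PSS3} identifies it, for $\alpha_k<1$, as the norm-resolvent limit of the smooth operators obtained by thickening the knots to tubes of radius $\delta\to0$. In that range the smooth and singular spectral flows agree, and a non-zero flow forces a smooth field to have a zero mode.

Two questions are left by this work. The smooth operators are not periodic in the fluxes, so one would like to know their limit when some $\alpha_k\ge1$. Moreover, the spectral flow on which the construction of zero modes rests has been computed only for special knots. In this paper we answer both questions.

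\subsection{Overview}
Zero modes in dimension three govern the stability of atoms in magnetic fields \cite{FLL}. The first examples are due to Loss and Yau \cite{LY}, and Erd\H os and Solovej \cite{ES} obtained kernels of every dimension by pulling back fields through the Hopf map. In dimension two the kernel is described by the Aharonov--Casher theorem \cite{AC}. The shrinking of a planar solenoid was analysed by Tamura \cite{Tam}, whose theorem is the starting point of \cite{PSS3}.

For $\alpha\in[0,1)^K$, non-negative flux densities and tubes framed by Seifert surfaces, \cite[Theorems 3, 4, 8]{PSS3} give norm-resolvent convergence, without a rate, and the equality of spectral flows. It is observed there that planar norm-resolvent convergence fails at $\alpha=1$.

Raising one flux from $0$ to $2\pi$ gives a loop of singular operators. As the flux approaches $2\pi$, some eigenfunctions collapse onto the knot. In \cite{PSS2} their eigenvalues are identified through an effective operator, and the spectral flow of the loop is shown to be
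\begin{equation}\label{eq:loop}
\Big\lfloor \frac{1-\Wr(\gamma_k)}2-\frac{\Phi}{2\pi}\Big\rfloor
\end{equation}
when $\gamma_k$ is an \emph{unknot} and the argument of the floor is not an integer. Here $\Wr$ is the writhe and $\Phi$ is the flux of the remaining field through $\gamma_k$. For other knots the answer could differ from \eqref{eq:loop} by a knot invariant. Sok and Solovej \cite{SS} proved a cabling formula for this invariant, deduced that it vanishes on iterated torus knots, and conjectured that it always vanishes. The figure-eight knot is among the cases their result does not cover. They also found several branches of collapsing eigenvalues when the strands of a cable merge, an effect close to the one studied here. In physics, fermion modes bound to a string are a classical theme \cite{CH}.

\subsection{Main results}
Write $\alpha_k=N_k+\beta_k$ with $N_k=\lfloor\alpha_k\rfloor$. We allow every flux, every framing of the tubes, and flux densities that change sign. As in \cite{PSS3}, the density is the same in all cross-sections of a tube.

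Theorem~\ref{thm:conv} states that the limit is the direct sum of the singular operator with fluxes $2\pi\beta_k$ and of $N_k$ copies of a first-order operator on each $\gamma_k$. The latter does not depend on the flux density. The spectra converge jointly in $\delta$ and $\alpha$, also at integer values of $\alpha_k$. For fixed $\alpha$ we find the exact order of the error in the resolvent. In the range of \cite{PSS3} it is $\delta^{1-\max_k\alpha_k}$.

Theorem~\ref{thm:sf} expresses the spectral flow from the free operator to the smooth one as the singular flow for $\beta$ plus an explicit integer. For integer fluxes the whole flow is explicit:
\begin{equation}\label{eq:integer}
\sum_kN_k\Big\lfloor\frac{1-\Wr(\gamma_k)}2\Big\rfloor-q(N),\qquad
q(N):=\sum_{k<l}L_{kl}N_kN_l+\sum_kL_{kk}\frac{N_k(N_k-1)}2 .
\end{equation}
Here $L$ is the linking matrix of the framed link, and no $\Wr(\gamma_k)$ may be an odd integer. Theorem~\ref{thm:loop} shows that \eqref{eq:loop} holds for every knot, which proves the conjecture of \cite{SS}. Zero modes follow in Corollary~\ref{cor:zero}.

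Two ideas drive the proofs. A weighted $\bar\partial$-estimate in the manner of H\"ormander \cite{Hor} replaces Tamura's theorem and works for all fluxes. The knot type is then eliminated by pairing a field with its opposite: the pair can be gauged away outside the tube by an $SU(2)$-valued map, built from the rotation familiar in $K$-theory.

\subsubsection*{\bf Convention:}
Links are smooth and oriented. A negative flux is a positive flux along the reversed knot, so we take $\alpha\in[0,\infty)^K$. The free Dirac operator is $\cD=\sigma(-i\nabla)$, with $\sigma(e_1)\sigma(e_2)\sigma(e_3)=i$ for positive orthonormal frames, and $\cD_A=\cD+\sigma(A)$. These are the signs of \cite{PSS2}. Upward crossings count positively in the spectral flow. We use its additivity and homotopy invariance for norm-resolvent continuous paths \cite{Phi,BLP}.

\section{Smooth magnetic links of arbitrary flux}

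\subsection{Tubular coordinates}
Let $\ell_k$ be the length of $\gamma_k$. We fix embeddings
\[
F_k:(\R/\ell_k\Z)\times\{u\in\R^2:|u|<r_0\}\to\S^3
\]
with disjoint images, such that $s\mapsto F_k(s,0)$ is the arclength parametrization of $\gamma_k$ and $(\partial_1,\partial_2,\partial_s)$ is a positive orthonormal frame along $\gamma_k$. We write $z=u_1+iu_2=re^{i\theta}$. For $k\ne l$ and $u\neq0$ put
\[
L_{kl}=\link(\gamma_k,\gamma_l),\qquad L_{kk}=\link(\gamma_k,F_k(\cdot,u)).
\]
The charts of \cite{PSS3} are of this kind and have the Seifert framing $L_{kk}=0$. Let $\tau_k=\ip{\nabla_{\partial_s}\partial_1}{\partial_2}$ along $\gamma_k$. The C\u alug\u areanu--White--Fuller formula (\cite{Whi}, \cite[Appendix A]{PSS2}) reads
\begin{equation}\label{eq:wr}
\Wr(\gamma_k)=L_{kk}-\frac1{2\pi}\int_0^{\ell_k}\tau_k\,ds .
\end{equation}

In each tube let $e_3=\partial_s/|\partial_s|$, and obtain $e_1,e_2$ from $\partial_1,\partial_2$ by orthonormalization. Lift this frame to a spin frame, so that $\sigma(e_j)$ is the Pauli matrix $\sigma_j$, and multiply the components of a spinor by the square root of the volume density. A spinor then becomes a function $\psi=(\psi_+,\psi_-)$, with $L^2$-norm taken with respect to $ds\,du$, which satisfies
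\begin{equation}\label{eq:per}
\psi(s+\ell_k,u)=(-1)^{L_{kk}+1}\psi(s,u).
\end{equation}
Indeed, the Seifert framing induces the bounding, that is antiperiodic, spin structure on $\gamma_k$, and each additional twist changes the sign.

\subsection{Fields, potentials \& Dirac operators}
For each $k$ fix a real $b_k\in C_c^\infty(\{r<1\})$ with $\int b_k=1$. Choose a smooth one-form $a_k$ on $\R^2$ with $da_k=2\pi b_k\,du_1\wedge du_2$ and $a_k=d\theta$ for $r\ge1$. Let $a_{k,\delta}$ be its pullback under $u\mapsto u/\delta$.

After decreasing $r_0$, there is a closed one-form $\omega_l$ on $\S^3\setminus\gamma_l$ with periods $2\pi\link(\cdot,\gamma_l)$ which equals
\[
\delta_{kl}\,d\theta+\frac{2\pi}{\ell_k}L_{kl}\,ds
\]
in the $k$-th tube. To see this, note that any closed form with these periods differs from this expression by an exact form in each tube, and cut off the primitive. Replacing $d\theta$ by $a_{l,\delta}$ in the $l$-th tube gives a smooth form $\omega_{l,\delta}$ on $\S^3$. We set $\omega_{l,0}=\omega_l$. Given a smooth real background potential $\Ar$, let
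\[
A_{\alpha,\delta}=\Ar+\sum_k\alpha_k\omega_{k,\delta},\qquad \cD_{\alpha,\delta}=\cD_{A_{\alpha,\delta}}\quad(\delta>0).
\]
The $k$-th tube thus carries the field $2\pi\alpha_k\delta^{-2}b_k(u/\delta)\,du_1\wedge du_2$.

The singular operator $\cD_{\alpha,0}$ acts as $\sigma(-i\nabla+A_{\alpha,0})$ on $\S^3\setminus\gamma$. Its domain consists of the $\psi\in L^2$ for which the result is in $L^2$ and $(d+iA_{\alpha,0})\psi_+$ is square integrable near $\gamma$. Cut $\S^3$ along Seifert surfaces and multiply by $e^{i\sum\alpha_k\int\omega_k}$. This turns $\cD_{\alpha,0}$ into the operator $\cD^{(-)}$ of \cite{PSS1} with fluxes $2\pi\beta_k$, plus the bounded term $\sigma(\Ar)$. The choice of the extension $e_3$ of the tangent vector is immaterial \cite[Remark 1]{PSS3}. We use the following result of \cite{PSS1}:
\begin{center}\emph{$\cD_{\alpha,0}$ is self-adjoint and has compact resolvent.}\end{center}
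Up to unitary equivalence it depends only on $\gamma$, $\beta$ and $\Ar$. A knot with $\beta_k=0$ can be gauged away, because smooth spinors vanishing near a curve are dense in $H^1$. In particular, for $\beta=0$ the operator $\cD_{\alpha,0}$ is gauge equivalent to $\cD_{\Ar}$, and this holds for any metric.

\subsection{Approximation results}
Fix $\alpha=N+\beta$. On $\C^{N_k}$-valued functions of $s$ with the periodicity \eqref{eq:per}, consider the scalar operator
\[
h_{\alpha,k}=i\partial_s+\frac{\tau_k}2-\Ar(\partial_s)-\frac{2\pi}{\ell_k}(L\alpha)_k .
\]
By \eqref{eq:wr} its eigenvalues, each of multiplicity $N_k$, form the set
\begin{equation}\label{eq:x}
\frac{2\pi}{\ell_k}\big(x_k(\alpha)+\Z\big),\qquad
x_k(\alpha):=\frac{1-\Wr(\gamma_k)}2-\frac1{2\pi}\int_{\gamma_k}\Ar-(L\alpha)_k .
\end{equation}
Note that $x_k(\alpha)-x_k(\beta)\in\Z$. We put $h_\alpha=\oplus_kh_{\alpha,k}$ and $H_\alpha=\cD_{\alpha,0}\oplus h_\alpha$.

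Next we define the modes on which $h_\alpha$ acts, dropping the index $k$. There is a smooth $w:\C\to\C$ with
\[
2\partial_zw=i\big(a(\partial_1)-ia(\partial_2)\big),\qquad w=\log r+O(1/r)\quad(r\to\infty).
\]
It is obtained by subtracting a smooth function equal to $\log r$ for $r\ge1$ and convolving the compactly supported remainder with $(\pi\bar z)^{-1}$. Put $w_\delta(u)=w(u/\delta)+\log\delta$. Let $r_1>0$ be the small radius of Lemma~\ref{lem:apriori} below. Let $\zeta$ be a smooth radial cut-off, equal to $1$ for $r\le r_1/4$ and supported in $r<r_1/2$. For $\alpha'$ close to $\alpha$ choose an orthonormal basis $(m_j)$ of
\[
V=\operatorname{span}\{\zeta e^{-\alpha'w_\delta}\bar z^{\,j}:0\le j<N\}\subset L^2(\R^2),
\]
and set $Jc=\big(0,\sum_jc_j(s)m_j(u)\big)$. Summing over the tubes gives an isometry $J=J_{\alpha',\delta}$ from the Hilbert space of $h_\alpha$ into $L^2(\S^3)^2$. The number of modes is always $N=\lfloor\alpha\rfloor$, even if $\alpha'<N$.

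\begin{theorem}\label{thm:conv}
Let $\alpha\in[0,\infty)^K$. For $\alpha'\in[0,\infty)^K$ close to $\alpha$ and small $\delta>0$ let
\[
\cE(\alpha',\delta)=(\cD_{\alpha',\delta}+i)^{-1}-(\cD_{\alpha,0}+i)^{-1}-J(h_\alpha+i)^{-1}J^* .
\]
\begin{enumerate}
\item[(i)] As $(\alpha',\delta)\to(\alpha,0)$ we have $\norm{\cE(\alpha',\delta)}\to0$, and the spectrum of $\cD_{\alpha',\delta}$ converges to that of $H_\alpha$ on bounded intervals, with multiplicities.
\item[(ii)] If all $\alpha_k>0$, there is $C$ such that $C^{-1}\eps\le\norm{\cE(\alpha,\delta)}\le C\eps$ for small $\delta$, where $\eps=\max_k\eps_k$ and
\[
\eps_k=\begin{cases}\delta^{1-\beta_k},&N_k=0,\\ \delta^{\min(\beta_k,1-\beta_k)},&N_k\ge1,\ \beta_k>0,\\ |\log\delta|^{-1/2},&N_k\ge1,\ \beta_k=0.\end{cases}
\]
\end{enumerate}
\end{theorem}

In particular $\cD_{\alpha,\delta}\to\cD_{\alpha,0}$ in the norm-resolvent sense if and only if all $\alpha_k<1$.

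\begin{rem}[Other parameters]\label{rem:param}
We prove (i) in a slightly stronger form: the background $\Ar$ may converge in $C^\infty$ together with $(\alpha',\delta)$. If $\beta=0$, so may the metric, among the metrics for which $(\partial_1,\partial_2,\partial_s)$ is orthonormal along $\gamma$. In that case \eqref{eq:wr} serves as the definition of $\Wr$. The spinor spaces of different metrics are identified by orthonormalizing a fixed global frame and multiplying by the square root of the density.
\end{rem}

\begin{rem}[The gauge of \cite{PSS3}]
The smooth potentials of \cite{PSS3} differ from ours by gauge transformations which, suitably normalized, converge almost everywhere as $\delta\to0$. The limiting resolvent is compact, so for $N=0$ part (i) holds in that gauge too. This recovers \cite[Theorems 3, 4]{PSS3}. Part (ii) refers to the gauge and the isometry chosen above.
\end{rem}

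\subsection{Spectral flow \& zero modes on $\S^3$ and $\R^3$}
The operator $\cD$ is invertible by the Lichnerowicz formula. For a smooth potential $A$ and $E\notin\spec\cD_A$ we put
\[
n(A;E)=\Sf\big[(\cD_{tA}-tE)_{0\le t\le1}\big].
\]
The potentials form a vector space, so the spectral flow at level $E$ along any path of them is the difference of the values of $n$ at the endpoints.

By Theorem~\ref{thm:conv}(i) with $N=0$, the operator $\cD_{\beta,0}$ is norm-resolvent continuous in $\beta\in[0,1)^K$ and in $\Ar$. We may therefore define $\nu(\beta;E)$ in the same way as $n$, using the singular potentials $tA_{\beta,0}$.

\begin{theorem}\label{thm:sf}
Let $\alpha=N+\beta\in[0,\infty)^K$ and $E\notin\spec H_\alpha$. For all $(\alpha',\delta)$ sufficiently close to $(\alpha,0)$ with $\delta>0$, we have $E\notin\spec\cD_{\alpha',\delta}$ and
\begin{equation}\label{eq:sf}
n(A_{\alpha',\delta};E)=\nu(\beta;E)+\sum_kN_k\Big\lfloor x_k(\beta)-\frac{\ell_kE}{2\pi}\Big\rfloor-q(N),
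\end{equation}
with $x_k$ as in \eqref{eq:x} and $q$ as in \eqref{eq:integer}.
\end{theorem}

The case $N=0$ contains \cite[Theorem 8]{PSS3}. We do not evaluate $\nu(\beta;E)$ for general $\beta$, but we can evaluate its change around every loop. Let $\one_k$ be the $k$-th unit vector of $\R^K$.

\begin{theorem}\label{thm:loop}
Let $\gamma$ be any link and let $\beta\in[0,1)^K$ with $\beta_k=0$. Suppose that $E\notin\spec\cD_{\beta,0}$ and $x_k(\beta)-\ell_kE/2\pi\notin\Z$. Then, for $t<1$ close to $1$,
\begin{equation}\label{eq:loopE}
\nu(\beta+t\one_k;E)-\nu(\beta;E)=\Big\lfloor x_k(\beta)-\frac{\ell_kE}{2\pi}\Big\rfloor .
\end{equation}
If $x_k(\beta)\notin\Z$, the loop of \cite{PSS2} obtained by raising the flux of $\gamma_k$ from $0$ to $2\pi$ has spectral flow $\lfloor x_k(\beta)\rfloor$. Thus \eqref{eq:loop} holds for every knot.
\end{theorem}

\begin{corollary}[Zero modes]\label{cor:zero}
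Let $\Ar=0$ and suppose that no $\Wr(\gamma_k)$ is an odd integer. For $N\in\Z_{\ge0}^K$ and small $\delta$, the sum $\sum_{0<t<1}\dim\ker\cD_{tN,\delta}$ is at least the absolute value of \eqref{eq:integer}. For a single knot with the Seifert framing, every integer $N\ge0$ and small $\delta$,
\[
\sum_{N<\alpha<N+1}\dim\ker\cD_{\alpha,\delta}\ge\Big|\Big\lfloor\frac{1-\Wr(\gamma)}2\Big\rfloor\Big|.
\]
The right side is positive whenever $|\Wr(\gamma)|>1$. The same bounds hold for the corresponding smooth, compactly supported fields on $\R^3$.
\end{corollary}

\begin{proof}
At integer fluxes $H_\alpha$ is invertible and $\nu(0;0)=0$, so $n(A_{N,\delta};0)$ is given by \eqref{eq:integer}. The eigenvalues are analytic along a segment of potentials. Hence the total dimension of the kernels on the segment bounds the absolute value of the spectral flow. A stereographic projection from a point outside the tubes carries zero modes to square-integrable zero modes on $\R^3$; see \cite{ES} and \cite[Corollary 9]{PSS3}.
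\end{proof}

\begin{rem}[An example]
For a circle and $\Ar=0$ we have $\Wr=0$, and $\cD_{\beta,0}$ is always invertible \cite[Theorem 29]{PSS1}. Hence $\nu(\beta;0)=0$. With framing $L_{11}=1$, the right side of \eqref{eq:sf} at $E=0$ drops by $N$ at $\alpha=N+\frac12$ and is constant elsewhere. This is the pattern of zero modes found in \cite{ES} for fields pulled back by the Hopf map.
\end{rem}

\section{Technical results \& preparations for the proof of Theorem~\ref{thm:conv}}
We work in one tube and drop the index $k$. Fix $\kappa\in(\frac12,1)$ with $\kappa>\beta$, and with $\kappa>1-\beta$ if $\beta>0$. The flux $\alpha'\ge0$ stays in a small neighbourhood of $\alpha$, on which $\beta':=\alpha'-N$ is bounded away from $1$. Constants in $\lesssim$ and $\asymp$ are independent of $\alpha'$ and of small $\delta$. They are also uniform when the background and the metric vary in compact sets. We write $\norm\psi_{\cD}=\norm\psi+\norm{\cD_{\alpha',\delta}\psi}$, and $\norm\cdot_{r<t}$ for the $L^2$-norm on $\{r<t\}$.

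Let $\rho=(r^2+\delta^2)^{1/2}$. By scaling,
\begin{equation}\label{eq:w}
|w_\delta-\log\rho|\lesssim\delta/\rho,\qquad|\nabla w_\delta|+|a_\delta|\lesssim1/\rho .
\end{equation}
Put $\pi_3=-i\partial_s$ and $\pi_j=-i\partial_j+\alpha'a_\delta(\partial_j)$ for $j=1,2$. Then $D_\perp=\sigma_1\pi_1+\sigma_2\pi_2$ acts by $D_\perp\psi=(\pi_-\psi_-,\pi_+\psi_+)$, where
\[
\pi_-=\pi_1-i\pi_2=-2ie^{-\alpha'w_\delta}\partial_ze^{\alpha'w_\delta},\qquad
\pi_+=\pi_1+i\pi_2=-2ie^{\alpha'\bar w_\delta}\partial_{\bar z}e^{-\alpha'\bar w_\delta}.
\]

\subsection{The Dirac operator in a tube}

\begin{lemma}\label{lem:form}
In the tube,
\[
\cD_{\alpha',\delta}=\sigma_3\pi_3+D_\perp+\sum_{j=1}^3M_j\pi_j+M_0,
\]
where the $M_j$ are smooth matrix functions independent of $\delta$. The matrices $M_1,M_2,M_3$ are $O(r)$, and $M_1,M_2$ are off-diagonal. The lower diagonal entry of $\sigma_3\pi_3+M_0(s,0)$ is the expression defining $h_{\alpha'}$. Finally, $\sigma(dr)$ is off-diagonal.
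\end{lemma}

\begin{proof}
Write $\nabla_Xe_j=\Omega(X)\times e_j$. The spin connection form is $-\frac i2\sigma\cdot\Omega$, whence
\begin{gather*}
\cD=-i\sum_j\sigma_j\big(e_j+\tfrac12\operatorname{div}e_j\big)-\tfrac12\Lambda,\\
\Lambda=\ip{\nabla_{e_1}e_2}{e_3}+\ip{\nabla_{e_2}e_3}{e_1}+\ip{\nabla_{e_3}e_1}{e_2}.
\end{gather*}
Multiplication by the square root of the density replaces the Riemannian divergence by the one for $ds\,du$. On $\gamma$ we have $(e_1,e_2,e_3)=(\partial_1,\partial_2,\partial_s)$, and $e_3$ is everywhere a multiple of $\partial_s$. This gives the assertions on $M_1,M_2,M_3$ and on $\sigma(dr)$.

The divergence of $e_3$ vanishes on $\gamma$. Since $\nabla_{\partial_j}\partial_s=\nabla_{\partial_s}\partial_j$, the three terms of $\Lambda$ equal $-\tau,-\tau,\tau$ there. The part of the potential not contained in $\pi_1,\pi_2$ is $\Ar+\frac{2\pi}{\ell}(L\alpha')_k\,ds$. Together these give the lower diagonal entry.
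\end{proof}

The formula also holds for $\delta=0$ away from $\gamma$, with $a_0=d\theta$.

\begin{lemma}\label{lem:apriori}
If $r_1\in(0,\frac12)$ is small enough, then for $\psi\in H^1(\S^3)^2$ the localization $\tilde\psi=\zeta(u/2)\psi$ satisfies
\[
\norm{\partial_s\tilde\psi}+\norm{D_\perp\tilde\psi}\lesssim\norm\psi_{\cD}.
\]
\end{lemma}

\begin{proof}
Let $T=\sigma_3\pi_3+D_\perp$. The two summands anticommute, so
\[
\norm{T\tilde\psi}^2=\norm{\partial_s\tilde\psi}^2+\norm{D_\perp\tilde\psi}^2 .
\]
We have $D_\perp^2=\pi_1^2+\pi_2^2+\sigma_3B$ with $B=2\pi\alpha'\delta^{-2}b(u/\delta)$, and $r^2|B|\lesssim1$. Applying this identity to $u_1\tilde\psi$ and $u_2\tilde\psi$ gives
\[
\norm{r\pi_j\tilde\psi}\le2r_1\norm{D_\perp\tilde\psi}+C\norm{\tilde\psi},\qquad j=1,2.
\]
By Lemma~\ref{lem:form}, $\norm{(\cD_{\alpha',\delta}-T)\tilde\psi}\le C_0r_1\norm{T\tilde\psi}+C\norm{\tilde\psi}$, where $C_0$ depends only on the geometry. Choose $r_1$ with $C_0r_1\le\frac12$.
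\end{proof}

\subsection{Estimates in a cross-section}

\begin{lemma}\label{lem:2d}
On the disc $\{r<r_1\}$ the following hold.
\begin{enumerate}
\item[(a)] Let $G_\delta=e^{\alpha'(\log\rho-\bar w_\delta)}$. For $f\in H_0^1$,
\[
\norm{\rho^{-\kappa}f}+\frac{\sqrt{\alpha'}}{\delta}\norm f_{r<2\delta}+\big\|(d+i\alpha'r^2\rho^{-2}d\theta)(G_\delta f)\big\|\lesssim\norm{\pi_+f}.
\]
\item[(b)] For $F\in L^2$ there is $v$, depending linearly on $F$, with $\pi_-v=F$ and $\norm{\rho^{-\kappa}v}\lesssim\norm F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth real $W$, let $\nabla_W$ be the magnetic gradient with potential $(-\partial_2W,\partial_1W)$. Integration by parts gives, for $g\in H^1_0$,
\begin{equation}\label{eq:carl}
\norm{2e^W\partial_{\bar z}(e^{-W}g)}^2=\norm{\nabla_Wg}^2+\int\Delta W|g|^2\ge2\int\Delta W|g|^2 .
\end{equation}
For $g=e^{W-\alpha'\bar w_\delta}f$ the left side is $\norm{e^{W-\alpha'\bar w_\delta}\pi_+f}^2$.

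First take $W=\alpha'\log\rho$. Then $\Delta W=2\alpha'\delta^2\rho^{-4}$, and $|G_\delta|\asymp1$ by \eqref{eq:w}. This bounds the last two terms in (a).

Next take $W=(\alpha'+p)\log\rho+\rho^{2-2\kappa}$ with $p\in\{0,\kappa\}$. Then $\Delta W\ge4(1-\kappa)^2\rho^{-2\kappa}$ and $|e^{W-\alpha'\bar w_\delta}|\asymp\rho^p$, so
\[
\norm{\rho^{p-\kappa}f}\lesssim\norm{\rho^p\pi_+f}.
\]
The case $p=0$ completes (a). The case $p=\kappa$ shows that $\rho^\kappa\pi_+f\mapsto\ip Ff$ is a functional of norm $\lesssim\norm F$. Represent it by an element $v_1$ of the closure of its domain, and put $v=\rho^\kappa v_1$.
\end{proof}

\subsection{The concentrating modes}
On the disc $\{r<r_1\}$ define
\begin{gather*}
I_j=\int\rho^{2j-2\alpha'}du,\qquad\Theta=\sum_{0\le j<N}I_j^{-1/2}\rho^{j-\alpha'},\qquad Z=r^{-\alpha'}\bar z^N,\\
\mu=\norm{\rho^\kappa\Theta},\qquad\mu'=\norm{r^{-\beta'}\delta/\rho}.
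\end{gather*}
Clearly $\norm\Theta\lesssim1$. As $(\alpha',\delta)\to(\alpha,0)$, each $I_j$ with $j<N$ tends to infinity by Fatou's lemma, while its integrand stays bounded away from the origin. Therefore $\mu\to0$. Also $\mu'\to0$.

For $\alpha'=\alpha$, direct integration gives $\mu'\lesssim\delta^{1-\beta}$ if $\beta>0$ and $\mu'\lesssim\delta^{1/2}$ if $\beta=0$. If moreover $N\ge1$, then $\kappa>\beta$ gives
\begin{equation}\label{eq:mu}
\mu\asymp I_{N-1}^{-1/2}\asymp\begin{cases}\delta^\beta,&\beta>0,\\|\log\delta|^{-1/2},&\beta=0.\end{cases}
\end{equation}
Thus $\mu+\mu'\lesssim\eps_k$ in the situation of Theorem~\ref{thm:conv}(ii).

Let $m=\zeta e^{-\alpha'w_\delta}\sum_{j<N}p_j\bar z^j$ be a unit vector of $V$. Monomials are orthogonal for radial weights and $|e^{-\alpha'w_\delta}|\asymp\rho^{-\alpha'}$, so $|p_j|\lesssim I_j^{-1/2}$. Hence
\begin{equation}\label{eq:modes}
|m|+\rho|\pi_1m|+\rho|\pi_2m|+|\pi_-m|\lesssim\Theta,\qquad\pi_-m=0\quad\text{for }r<r_1/4 .
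\end{equation}
Replacing $w_\delta$ by $\log\rho$ changes $m$ by $O(\Theta\delta/\rho)$ and makes it orthogonal to $Z$. Consequently, for any function $v$,
\begin{equation}\label{eq:overlap}
|\ip mZ|\lesssim\mu',\qquad|\ip mv|\lesssim\mu\norm{\rho^{-\kappa}v}.
\end{equation}

Put $P=JJ^*$ and $R=(\cD_{\alpha',\delta}+i)^{-1}$.

\begin{lemma}\label{lem:eff}
For $c\in H^1$ we have $\cD_{\alpha',\delta}Jc=Jh_{\alpha'}c+Y$, with
\begin{equation}\label{eq:Y}
|Y_+|\lesssim(|c|+|\partial_sc|)\Theta,\qquad|Y_-|\lesssim r(|c|+|\partial_sc|)\Theta .
\end{equation}
Moreover $\norm{PR-J(h_\alpha+i)^{-1}J^*}\lesssim\mu+|\alpha'-\alpha|$, where $\mu$ is maximized over the tubes.
\end{lemma}

\begin{proof}
The bounds \eqref{eq:Y} follow from Lemma~\ref{lem:form} and \eqref{eq:modes}, since derivatives in $u$ contribute only to the upper component. By Lemmas \ref{lem:apriori} and \ref{lem:2d}(a),
\[
|\ip Y\psi|\lesssim\mu\norm c_{H^1}\big(\norm{\rho^{-\kappa}\tilde\psi_+}+\norm\psi\big)\lesssim\mu\norm c_{H^1}\norm\psi_{\cD}.
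\]
Take unit vectors $f$ and $c_0$, and put $\psi=Rf$ and $c=(h_\alpha-i)^{-1}c_0$. Then, up to $O(\mu+|\alpha'-\alpha|)$,
\[
\ip{c_0}{J^*Rf}=\ip{J(h_\alpha-i)c}\psi\approx\ip{(\cD_{\alpha',\delta}-i)Jc}\psi=\ip{c_0}{(h_\alpha+i)^{-1}J^*f}.\qedhere
\]
\end{proof}

The next lemma shows that the range of $J$ is the only place where mass can concentrate.

\begin{lemma}\label{lem:struct}
If $\norm\psi_{\cD}\le1$, then $\norm{J^*\psi}_{H^1}\lesssim1$, and on $\{r<r_1/2\}$
\begin{equation}\label{eq:struct}
(1-P)\psi=\big(0,d(s)Z(u)\big)+v+y,\qquad\norm d+\norm{\rho^{-\kappa}v}\lesssim1,\quad\norm y\lesssim\mu+\mu' .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:apriori}, because $J^*$ commutes with $\partial_s$. The upper component $\psi_+$ is put into $v$, by Lemma~\ref{lem:2d}(a).

For the lower component fix $s$. Let $f=\tilde\psi_-(s,\cdot)$ and $X=\norm f+\norm{\pi_-f}$. Lemma~\ref{lem:2d}(b) gives $v_0$ with $\norm{\rho^{-\kappa}v_0}\lesssim X$ and $\pi_-(f-v_0)=0$. Hence
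\[
f=v_0+e^{-\alpha'w_\delta}\sum_{j\ge0}d_j\bar z^{\,j}.
\]
The antiholomorphic sum has $L^2$-norm $\lesssim X$ on $\{3r_1/4<r<r_1\}$. By Cauchy's estimates, $|d_j|\lesssim X$ for $j\le N$, and $|\sum_{j>N}d_j\bar z^j|\lesssim Xr^{N+1}$ for $r<r_1/2$.

On $\{r<r_1/2\}$, the terms with $j>N$ therefore contribute a function bounded by $CX$. The terms with $j<N$ contribute an element $m$ of $V$ plus a function bounded by $CX$. Since $\rho^{-\kappa}$ is bounded in $L^2$, we may absorb both bounded functions into $v_0$. By \eqref{eq:w}, $\norm{e^{-\alpha'w_\delta}\bar z^N-Z}\lesssim\mu'$. We obtain
\[
f=m+d_NZ+v_0+y_0,\qquad\norm{y_0}\lesssim\mu'X .
\]
By \eqref{eq:overlap}, the projection of $f-m$ onto $V$ has norm $\lesssim(\mu+\mu')X$. This gives \eqref{eq:struct} in each cross-section, with $d=d_N$. The construction is linear in $f$, and $\int X^2ds\lesssim1$ by Lemma~\ref{lem:apriori}.
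\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}
Write $R_0=(\cD_{\alpha,0}+i)^{-1}$. By Lemma~\ref{lem:eff}, the convergence and the upper bound for $\cE$ reduce to the same statements for $(1-P)R-R_0$.

\subsection{Part 1: Convergence}
Take a sequence $(\alpha',\delta)\to(\alpha,0)$, along which the parameters of Remark~\ref{rem:param} also converge. Let $f_n\rightharpoonup f$ in $L^2$ and $\psi_n=R_nf_n$. We claim that
\begin{equation}\label{eq:claim}
(1-P_n)\psi_n\to R_0f\quad\text{in }L^2 .
\end{equation}

By interior elliptic estimates, every subsequence has a further subsequence converging in $L^2_{\rm loc}(\S^3\setminus\gamma)$. Its limit $\psi\in L^2$ solves $(\sigma(-i\nabla+A_{\alpha,0})+i)\psi=f$ away from $\gamma$. Since $\mu\to0$, we have $P_n\psi_n\to0$ in $L^2_{\rm loc}(\S^3\setminus\gamma)$. Lemma~\ref{lem:struct} gives, in each tube,
\[
\limsup_n\norm{(1-P_n)\psi_n}_{r<t}\lesssim t^{1-\beta}+t^\kappa .
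\]
Hence $(1-P_n)\psi_n\to\psi$ in $L^2$.

Locally uniformly away from $\gamma$, we have $G_\delta\to1$ and $r^2\rho^{-2}\to1$. Lemmas \ref{lem:apriori} and \ref{lem:2d}(a) and weak lower semicontinuity then yield
\begin{equation}\label{eq:grad}
\norm{(d+iA_{\alpha,0})\psi_+}_{r<r_1/2}\lesssim\sup_n\norm{f_n}.
\end{equation}
Thus $\psi\in\dom\cD_{\alpha,0}$ and $\psi=R_0f$, which proves \eqref{eq:claim}. As $R_0$ is compact, we also have $R_0f_n\to R_0f$. Since the weakly convergent sequence $(f_n)$ was arbitrary, $\norm{(1-P_n)R_n-R_0}\to0$.

It remains to compare the spectra. Let $\cJ(\phi,c)=\phi+Jc$. We have shown that $R-\cJ(H_\alpha+i)^{-1}\cJ^*\to0$ in norm. Since $J\to0$ weakly, $\cJ^*\cJ\to1$ weakly. So for compact $K_1,K_2$,
\[
(\cJ K_1\cJ^*)(\cJ K_2\cJ^*)-\cJ K_1K_2\cJ^*\to0\quad\text{in norm}.
\]
By the Stone--Weierstrass theorem, $F(\cD_{\alpha',\delta})-\cJ F(H_\alpha)\cJ^*\to0$ for all $F\in C_0(\R)$.

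Taking $F$ supported in a gap of $\spec H_\alpha$ shows that compact subsets of the gap are eventually free of spectrum. We may then take for $F$ the indicator of a bounded interval with endpoints in such gaps. The map $\cJ$ is asymptotically isometric on finite-dimensional subspaces, so the two spectral projections eventually have the same rank. This proves (i).

\subsection{Part 2: The upper bound}
From now on $\alpha'=\alpha$. Let $\phi\in\dom\cD_{\alpha,0}$ have graph norm $\lesssim1$. By \eqref{eq:claim} we can pass to the weak limit in \eqref{eq:struct}. In each tube this gives $\phi=(0,dZ)+v$ with $\norm d+\norm{r^{-\kappa}v}\lesssim1$. Using \eqref{eq:overlap}, whose second bound also holds with $r$ in place of $\rho$, we get
\begin{equation}\label{eq:phi}
\norm\phi_{r<t}\lesssim t^{1-\beta}+t^\kappa,\qquad\norm{r^{-\kappa}\phi_+}\lesssim1,\qquad\norm{J^*\phi}\lesssim\eps .
\end{equation}
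If $\beta>0$, then \eqref{eq:grad} and a Fourier expansion in $\theta$ give $\norm{\phi_+/r}\lesssim1$. If $\beta=0$, then near the knot $\phi$ is a unimodular multiple of a spinor bounded in $H^1$. The planar Hardy inequality then gives $\norm{\phi/(r\log r)}\lesssim1$.

Choose a Lipschitz cut-off $\chi$, equal to $1$ outside the tubes, which in each tube is radial, vanishes for $r\le\delta$ and equals $1$ for $r\ge t$. If $\beta>0$, take $t=2\delta$ and $|d\chi|\le1/\delta$. If $\beta=0$, take $t=\delta^{1/2}$ and $\chi$ affine in $\log r$ on $[\delta,t]$, so that $|d\chi|\le2/|r\log r|$.

For unit vectors $f,g$ put
\[
\psi=Rf,\qquad c=J^*\psi,\qquad\psi^\perp=\psi-Jc,\qquad\phi=R_0^*g .
\]
By \eqref{eq:struct} and \eqref{eq:phi}, in both cases
\begin{equation}\label{eq:small}
\norm{\psi^\perp}_{r<t}+\norm\phi_{r<t}\lesssim\eps .
\end{equation}
The smooth and singular potentials agree for $r\ge\delta$, and $\chi\psi^\perp\in\dom\cD_{\alpha,0}$. Therefore
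\begin{align*}
\ip g{((1-P)R-R_0)f}={}&\ip g{(1-\chi)\psi^\perp}-\ip\phi{(1-\chi)f}\\
&-\ip{\chi\phi}{(\cD_{\alpha,\delta}+i)Jc}-i\ip\phi{\sigma(d\chi)\psi^\perp}.
\end{align*}

The first two terms are $O(\eps)$ by \eqref{eq:small}. In the third we insert $(\cD_{\alpha,\delta}+i)Jc=J(h_\alpha+i)c+Y$, where $\norm c_{H^1}\lesssim1$. We have $\norm{J^*(\chi\phi)}\lesssim\eps$ by \eqref{eq:phi} and \eqref{eq:small}, and $|\ip{\chi\phi}Y|\lesssim\mu$ by \eqref{eq:Y} and \eqref{eq:phi}.

Consider the fourth term in one tube. If $\beta=0$, it is
\[
\lesssim\norm{\phi/(r\log r)}\,\norm{\psi^\perp}_{r<t}\lesssim\eps .
\]
If $\beta>0$, we use that $\sigma(d\chi)$ is off-diagonal and that $\psi^\perp_+=\psi_+$. The term is then
\[
\lesssim\norm{\phi_+/r}\,\norm{\psi^\perp}_{r<2\delta}+\delta^{-1}\norm{\psi_+}_{r<2\delta}\norm\phi_{r<2\delta}\lesssim\eps,
\]
by Lemma~\ref{lem:2d}(a) and \eqref{eq:small}. This proves the upper bound.

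\subsection{Part 3: The lower bound}
Write $\cE=\cE(\alpha,\delta)$ and work in one tube. Let $c(s)$ be a scalar eigenfunction of the expression defining $h_\alpha$, with eigenvalue $\lambda$. It is smooth and $|c|$ is constant.

\emph{If $\beta>0$, then $\norm\cE\gtrsim\delta^{1-\beta}$.} By Lemma~\ref{lem:form}, the spinor $\phi=(0,c\,\zeta Z)$ lies in $\dom\cD_{\alpha,0}$. Put $f=(\cD_{\alpha,0}+i)\phi$. Let $\pi_\pm^1$ denote the operators $\pi_\pm$ for $\delta=1$. The function $Z$ is unbounded at $0$, so by elliptic regularity it does not solve $\pi_-^1Z=0$ in the unit disc. Pick $\eta\in C_c^\infty(\{r<1\})$ with $\ip{\pi_+^1\eta}Z\ne0$, and put
\[
\eta_\delta(u)=\delta^{-1}\eta(u/\delta),\qquad g=(0,\delta c\,\pi_+\eta_\delta).
\]
The norm of $g$ does not depend on $\delta$. We have $J^*g=0$ by \eqref{eq:modes}, and $\ip g{Rf}=O(\delta)$ by Lemma~\ref{lem:apriori}. By scaling, $\ip g{R_0f}=\ip g\phi$ is a non-zero constant times $\delta^{1-\beta}$. Hence $|\ip g{\cE f}|\gtrsim\delta^{1-\beta}$.

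\emph{If $N\ge1$, then $\norm\cE\gtrsim I_{N-1}^{-1/2}$.} Let $f_\delta=(0,c\,\zeta e^{-\alpha w_\delta}\bar z^{N-1})$. Then $\norm{f_\delta}\asymp I_{N-1}^{1/2}$ and $J(h_\alpha+i)^{-1}J^*f_\delta=(\lambda+i)^{-1}f_\delta$. Let $Q$ be the differential expression $\sigma(-i\nabla+A_{\alpha,0})+i$. For $r>\delta$ we have $QRf_\delta=QR_0f_\delta=f_\delta$, so
\[
Q\cE f_\delta=-(\lambda+i)^{-1}Qf_\delta .
\]
Away from $\gamma$, $f_\delta$ converges locally in $C^\infty$ to $f_0=(0,c\,\zeta r^{-\alpha}\bar z^{N-1})$. By Lemma~\ref{lem:form}, the lower component of $Qf_0$ is $(\lambda+i+O(r))(f_0)_-$, which does not vanish for small $r$. Testing against a fixed smooth spinor supported away from $\gamma$ gives $\norm{\cE f_\delta}\gtrsim1$.

In view of \eqref{eq:mu}, the two bounds give $\norm\cE\gtrsim\eps_k$ for every $k$. \qed

\section{Proof of Theorems~\ref{thm:sf} \& \ref{thm:loop}}

\subsection{Reduction to one integer for each knot}
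Let $H$ be self-adjoint with compact resolvent. A \emph{counting function} for $H$ is a map $n:\R\setminus\spec H\to\Z$ such that $n(E)-n(E')$ is the number of eigenvalues in $(E,E')$ whenever $E<E'$. For a family $H(p)$, we call counting functions $n(p;E)$ \emph{continuous} if the set $\{(p,E):E\notin\spec H(p)\}$ is open and $n$ is locally constant on it. Two continuous counting functions for the same family over a connected parameter space differ by a constant. Indeed, their difference is independent of $E$ and locally constant in $p$.

The functions $n(A;E)$, $\nu(\beta;E)$ and $N_k\lfloor x_k(\beta)-\ell_kE/2\pi\rfloor$ are continuous counting functions for $\cD_A$, $\cD_{\beta,0}$ and $h_{N+\beta,k}$ respectively, with $N$ fixed.

Let $E\notin\spec H_\alpha$. By Theorem~\ref{thm:conv}(i), a neighbourhood of $E$ is free of the spectrum of $\cD_{\alpha',\delta}$ for $(\alpha',\delta)$ near $(\alpha,0)$. So $n(A_{\alpha',\delta};E)$ has a constant value $n_0(\alpha;E)$ there. Applying the same theorem at nearby fluxes shows that $n_0$ is a continuous counting function for $H_\alpha$ on all of $[0,\infty)^K$. The background can be included among the parameters.

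Comparing counting functions on $N+[0,1)^K$, we find an integer $\tilde q(N)$, independent of $\beta$, $E$ and $\Ar$, such that
\begin{equation}\label{eq:cell}
n_0(N+\beta;E)=\nu(\beta;E)+\sum_lN_l\Big\lfloor x_l(\beta)-\frac{\ell_lE}{2\pi}\Big\rfloor-\tilde q(N).
\end{equation}
Evidently $\tilde q(0)=0$.

Now let $\beta_k=0$ and $E\notin\spec H_{N+\one_k+\beta}$. By continuity,
\[
n_0(N+\beta+t\one_k;E)=n_0(N+\one_k+\beta;E)
\]
for $t<1$ close to $1$. As $t\to1$ we have $x_l(\beta+t\one_k)\to x_l(\beta)-L_{lk}$. Inserting \eqref{eq:cell} on both sides gives
\begin{equation}\label{eq:face}
\nu(\beta+t\one_k;E)-\nu(\beta;E)-\Big\lfloor x_k(\beta)-\frac{\ell_kE}{2\pi}\Big\rfloor=(LN)_k+\tilde q(N)-\tilde q(N+\one_k).
\end{equation}
For $N=0$ the right side is $-\tilde q(\one_k)$. For $\beta=0$ and $\Ar=0$, the left side involves neither the other knots nor the chart $F_k$. So $\tilde q(\one_k)$ can be computed for the knot $\gamma_k$ alone, with the Seifert framing.

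\subsection{The integer vanishes}

\begin{proposition}\label{prop:zero}
If $K=1$ and $L_{11}=0$, then $\tilde q(1)=0$.
\end{proposition}

\begin{proof}
We take $\Ar=0$ and write $A_\delta=A_{1,\delta}$.

\emph{Step 1: flattening the tube.} Let $\mathsf g_0$ be the round metric and $\mathsf g_1$ a metric on $\S^3$ equal to $ds^2+du^2$ on $\{r<r_0/2\}$. The metrics $\mathsf g_t=(1-t)\mathsf g_0+t\mathsf g_1$ are covered by Remark~\ref{rem:param}. Define $n(\mathsf g,A;E)$ as the spectral flow along the segment from $(\mathsf g_0,0,0)$ to $(\mathsf g,A,E)$.

For the metric $\mathsf g_t$, the limit operator $H_1$ is unitarily equivalent to the direct sum of the free operator and an operator with spectrum $\frac{2\pi}\ell(x(t)+\Z)$. Here $x(t)=\frac12+\frac1{4\pi}\int\tau^{\mathsf g_t}ds$. The comparison of continuous counting functions shows that
\[
\lim_{\delta\to0}n(\mathsf g_t,A_\delta;E)-n(\mathsf g_t,0;E)-\Big\lfloor x(t)-\frac{\ell E}{2\pi}\Big\rfloor
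\]
is independent of $t$ and $E$. At $t=0$ it equals $-\tilde q(1)$. At $t=1$ we have $\tau=0$ and $x(1)=\frac12$.

For the rest of the proof we use the metric $\mathsf g_1$. Fix $E\notin\spec\cD$ with $|E|<\pi/\ell$. The floor then vanishes, so for small $\delta$
\[
-\tilde q(1)=\Sf\big[(\cD_{tA_\delta}-E)_{0\le t\le1}\big].
\]

\emph{Step 2: doubling.} Charge conjugation is an antiunitary map which intertwines $\cD_A$ and $\cD_{-A}$. Hence the matrix potential $\mathbf A=\operatorname{diag}(A_\delta,-A_\delta)$, acting on spinors tensored with $\C^2$, satisfies
\[
-2\tilde q(1)=\Sf\big[(\cD_{t\mathbf A}-E)_{0\le t\le1}\big].
\]
The periods of $\omega_1$ lie in $2\pi\Z$, so $\omega_1=-i\bar G\,dG$ for a smooth $G:\S^3\setminus\gamma\to\S^1$. Since $L_{11}=0$, we may take $G=e^{i\theta}$ in the tube. Let $\vartheta$ be a smooth function of $r$, equal to $\pi/2$ for $r\le\delta/2$ and to $0$ for $r\ge\delta$, extended by zero to $\S^3$. For $0\le p\le1$ set
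\[
\vartheta_p=(1-p)\frac\pi2+p\vartheta,\qquad
U_p=\begin{pmatrix}\bar G\cos\vartheta_p&-\sin\vartheta_p\\\sin\vartheta_p&G\cos\vartheta_p\end{pmatrix}.
\]
Because $\cos\vartheta_p$ vanishes near $\gamma$, this is a smooth family of maps $\S^3\to SU(2)$. The map $U_0$ is constant.

Let $\mathbf A_p=U_p^{-1}\mathbf AU_p-iU_p^{-1}dU_p$. The operators $\cD_{\mathbf A_p}$ are all unitarily equivalent to $\cD_{\mathbf A}$, so there is no spectral flow as $p$ varies. Moreover $\mathbf A_0=-\mathbf A$. The Hermitian matrix potentials form a vector space, and homotopy invariance gives
\begin{equation}\label{eq:double}
-2\tilde q(1)=\Sf\big[(\cD_{t\mathbf A_1}-E)_{0\le t\le1}\big].
\end{equation}
Outside $\{r<\delta\}$ we have $U_1=\operatorname{diag}(\bar G,G)$, and therefore $\mathbf A_1=0$. Inside, $\mathbf A_1$ has no $ds$-component and does not depend on $s$.

\emph{Step 3: no crossing.} We show that $E\notin\spec\cD_{t\mathbf A_1}$ for all $t\in[0,1]$ if $\delta$ is small. Otherwise there are $\delta_n\to0$, $t_n\in[0,1]$ and normalized eigenfunctions $\psi_n$ with eigenvalue $E$.

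In the flat tube the operator is $\sigma_3\pi_3$ plus a transverse operator which anticommutes with it. Spinors there are antiperiodic by \eqref{eq:per}. So for a fixed radial cut-off $\chi$, supported in the flat tube and equal to $1$ near $\gamma$,
\[
\frac\pi\ell\norm{\chi\psi_n}\le\norm{\partial_s(\chi\psi_n)}\le\norm{\cD_{t_n\mathbf A_1}(\chi\psi_n)}\le|E|\norm{\chi\psi_n}+\norm{|d\chi|\psi_n}.
\]
Since $|E|<\pi/\ell$, a fixed compact subset of $\S^3\setminus\gamma$ carries a definite fraction of the mass of $\psi_n$. By interior elliptic estimates, a subsequence converges in $L^2_{\rm loc}(\S^3\setminus\gamma)$ to a non-zero $\psi\in L^2$ with $\cD\psi=E\psi$ away from $\gamma$. Smooth spinors vanishing near $\gamma$ are dense in $H^1$, so this equation holds on all of $\S^3$. This contradicts $E\notin\spec\cD$.

Thus the right side of \eqref{eq:double} is zero.
\end{proof}

\subsection{Conclusion}
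By Proposition~\ref{prop:zero}, $\tilde q(\one_k)=0$ for all $k$. Equation \eqref{eq:face} with $N=0$ is then \eqref{eq:loopE}. So the left side of \eqref{eq:face} always vanishes, and
\[
\tilde q(N+\one_k)=\tilde q(N)+(LN)_k,\qquad\tilde q(0)=0 .
\]
The function $q$ of \eqref{eq:integer} satisfies the same recursion. Hence $\tilde q=q$, and \eqref{eq:cell} is Theorem~\ref{thm:sf}.

Finally let $x_k(\beta)\notin\Z$. In the Seifert gauge the operators $D_t$ with fluxes $2\pi(\beta+t\one_k)$ form a loop, $D_1=D_0$. By \cite{PSS2} it is continuous in the topology of \cite{Wah}, and its spectral flow is computed by Phillips' rule \cite{Phi}. For small $E>0$ and then $t$ close to $1$, this rule assigns to the interval $[t,1]$ the number
\[
\operatorname{rank}1_{[0,E]}(D_1)-\operatorname{rank}1_{[0,E]}(D_t).
\]
The interval $[0,t]$ contributes $\nu(\beta+t\one_k;0^-)-\nu(\beta;0^-)$. The rank of $1_{[0,E]}$ equals $\nu(\cdot\,;0^-)-\nu(\cdot\,;E)$, and $D_1=D_0$. So the two contributions add up to $\nu(\beta+t\one_k;E)-\nu(\beta;E)$. By \eqref{eq:loopE} this is $\lfloor x_k(\beta)\rfloor$, which completes the proof of Theorem~\ref{thm:loop}. \qed

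\end{document}
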